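\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\def\cE{{\cal E}}
\def\cP{{\cal P}}
\def\E{{\bf E}}
\def\Var{{\bf Var}}
\def\Pr{\mbox{{\bf Pr}}}
\def\whp{{\bf whp}}
\def\e{\epsilon}
\def\g{\gamma}
\def\l{\lambda}
\def\n{\nu}
\def\t{\tau}
\def\one{{\bf 1}}
\newcommand{\brac}[1]{\left( #1\right)}
\newcommand{\bfrac}[2]{\brac{\frac{#1}{#2}}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newcommand{\proofstart}{{\bf Proof\hspace{2em}}}
\newcommand{\proofend}{\hspace*{\fill}\mbox{$\Box$}}

\begin{document}
\title{{\bf Packing Hamilton Cycles in Random Hypergraphs at the Optimal Density}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The edges of a type $\ell$ Hamilton cycle in a $k$-uniform hypergraph are
intervals in a cyclic order of the vertices, each obtained from the previous
one by a shift of $\ell$ places. We prove that for every $1\le\ell\le k-2$,
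almost all edges of the random hypergraph $H(n,p,k)$ can with high probability
be packed into edge disjoint type $\ell$ Hamilton cycles if and only if
$n^\ell p\to\infty$. Frieze and Krivelevich obtained such a packing for
$\ell\ge k/2$ and $p\gg\log^2n/n$, and Ferber, Luh, Montealegre and Nguyen
conjectured that $p\ge\log^Cn/n^\ell$ is enough. Our result proves this
conjecture with no logarithmic factor. It includes tight cycles, for which the
condition is $np\to\infty$.
\end{abstract}

\section{Introduction}
Once a random graph is dense enough to be Hamiltonian, one would like to know
how many edge disjoint Hamilton cycles it has. For $G(n,p)$ this is well
understood. Following approximate results such as \cite{FK1}, it was shown in
\cite{KKO}, \cite{KS} and \cite{KO} that \whp\footnote{We write \whp\ ({\em with
high probability}) for ``with probability tending to 1 as $n\to\infty$'', and
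$a_n\gg b_n$ for $a_n/b_n\to\infty$.} the answer is half the minimum degree,
rounded down. In particular, almost all edges can be packed as soon as $p$ is
of larger order than the threshold for one cycle. This paper proves the
corresponding statement for hypergraph cycles whose consecutive edges share at
least two vertices.

Fix $1\le\ell\le k$, assume throughout that $\ell$ divides $n$, and put
$\n=n/\ell$. A {\em type $\ell$ Hamilton cycle} on $[n]$ consists of the $\n$
edges
$$\{v_{i\ell+1},v_{i\ell+2},\ldots,v_{i\ell+k}\},\qquad 0\le i<\n,$$
where $v_1,\ldots,v_n$ is an ordering of $[n]$ and indices are read modulo $n$.
Types $1$, $k-1$ and $k$ are tight cycles, loose cycles and perfect matchings.
In the random hypergraph $H(n,p,k)$ the $k$-subsets of $[n]$ are edges
independently with probability $p$. For $\ell\le k-2$, Dudek and Frieze
\cite{DF} showed that the threshold for one type $\ell$ Hamilton cycle is of
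order $n^{-\ell}$, and Narayanan and Schacht \cite{NS} found the sharp
threshold.

The packing problem for $H(n,p,k)$ was first studied by Frieze and Krivelevich
\cite{FK}, whose main result is as follows.
\begin{theorem}[\cite{FK}]\label{thFK}
If $k/2\le\ell\le k$ and $np\gg\log^2n$, then \whp\ $H(n,p,k)$ has
$(1-\e)\binom nkp/\n$ edge disjoint type $\ell$ Hamilton cycles, with
$\e=O\big((\log^2n/np)^{1/4}\big)$.
\end{theorem}
They asked for tight bounds on $p$, and for an extension to $\ell<k/2$. Frieze,
Krivelevich and Loh \cite{FKL} and Bal and Frieze \cite{BF} treated $\ell<k/2$
when $p\ge n^{-c}$ for a small $c>0$, under additional divisibility conditions.
Ferber and Vu \cite{FV} for $\ell=k$, and Ferber, Luh, Montealegre and Nguyen
\cite{FLMN} for $\ell=k-1$, lowered the density to ${\rm polylog}(n)/n^{k-1}$,
which is best possible up to the power of the logarithm. Their method is too
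wasteful when $\ell\le k-2$, and it is conjectured in \cite{FLMN} that in this
range $p\ge\log^Cn/n^\ell$ suffices for some constant $C$. Much more is known
for dense hypergraphs: see Joos, K\"uhn and Sch\"ulke \cite{JKS} for
approximate decompositions, and Lang, Piga and Sanhueza-Matamala \cite{LPS} for
exact decompositions of complete hypergraphs.

Our main result proves the conjecture of \cite{FLMN} and shows that no
logarithm is needed.
\begin{theorem}\label{th1}
Let $1\le\ell\le k-2$. There is $K=K(k)$ such that if $\e>0$ is fixed and
$$p\ge\frac{K}{\e^3n^\ell},$$
then \whp\ $H(n,p,k)$ has at least $(1-\e)\binom nkp/\n$ edge disjoint type
$\ell$ Hamilton cycles. For $\ell\ge2$ the same holds for any
$\e=\e(n)\ge Kn^{-1/4}$.
\end{theorem}
For $k/2\le\ell\le k-2$ this lowers the density in Theorem \ref{thFK} by a
factor $n^{\ell-1}\log^2n$. It also gives the smaller error term
$O\big((n^\ell p)^{-1/3}+n^{-1/4}\big)$.

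The order $n^{-\ell}$ cannot be improved, and the constant in front of it must
grow as $\e\to0$.
\begin{theorem}\label{th2}
Let $1\le\ell\le k-2$, let $c>0$ be fixed and put
$\delta=\frac12\exp\{-2^{k+1}c\}$. If $p\le c/n^\ell$, then \whp\ $H(n,p,k)$
has at most $(1-\delta)\binom nkp/\n$ edge disjoint type $\ell$ Hamilton
cycles.
\end{theorem}
Thus for every $\ell\le k-2$, a packing of $(1-o(1))\binom nkp/\n$ cycles
exists \whp\ if and only if $n^\ell p\to\infty$.

Unlike \cite{FK} and \cite{FLMN}, we do not construct the packing. Let $\t(H)$
be the largest number of edge disjoint type $\ell$ Hamilton cycles in $H$.
Adding the $\n$ edges of a new cycle increases $\t$. We deduce that adding one
random edge increases $\t$ with probability at least about $1/\n$, and then
integrate with respect to $p$. The deduction compares a hypergraph containing a
planted cycle with an ordinary random one, by a count of overlaps like that in
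the second moment argument of \cite{DF}. To avoid losing a logarithm, we plant
the cycle together with the dead ends that a depth first search would have met
while following it. The use of such a search for long paths in random graphs
goes back to Ajtai, Koml\'os and Szemer\'edi \cite{AKS}, and our planted object
resembles the spine decomposition of a branching process \cite{LPP}.

Section \ref{secR} reduces Theorem \ref{th1} to the statement about one random
edge, and proves Theorem \ref{th2}. Section \ref{secP} proves that statement.
We finish with some open questions.

\section{Random hypergraphs}\label{secR}
From now on $s=k-\ell\ge2$ and $n$ is large. The letter $C$ denotes a constant
whose value may change from line to line. Unless we say otherwise, $C$ and the
constants in $O(\cdot)$ depend only on $k$. We write
$(m)_v=m(m-1)\cdots(m-v+1)$.

We use two standard facts, the Margulis--Russo formula and the Efron--Stein
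inequality (see \cite{BLM}). If $F$ is a function of $H=H(n,p,k)$ and
$\Delta_EF=F(H\cup\{E\})-F(H\setminus\{E\})$ for a $k$-set $E$, then
\begin{equation}\label{russo}
\frac{\partial}{\partial p}\E F=\sum_E\E\,\Delta_EF\qquad\text{and}\qquad
\Var F\le p\sum_E\E(\Delta_EF)^2.
\end{equation}

It is convenient to order the edges and to allow repetitions. A {\em state} is
an element of $[n]^s$ and a {\em word} is an element of $[n]^k$. The first $s$
entries of a word form its {\em tail} and the last $s$ entries its {\em head}.
A {\em configuration} $Y$ is a finite multiset of words. We write $Y_S$ for the
multiset of its words with tail $S$, and call $|Y_S|$ the {\em degree} of $S$.
The words of $Y$ with $k$ distinct entries determine a simple $k$-uniform
hypergraph $H(Y)$, and we put $\t(Y)=\t(H(Y))$. Adding a word increases $\t$ by
0 or 1.

Let $\mu=\mu_d$ be the distribution in which the multiplicities of the words
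are independent Poisson variables of mean $d/n^\ell$. Equivalently, the $Y_S$
are independent, each degree is Poisson of mean $d$, and given the degree the
words of $Y_S$ are independent and uniform among those with tail $S$. Under
$\mu$ the hypergraph $H(Y)$ is distributed as $H(n,p_0,k)$, where
\begin{equation}\label{p0}
p_0=1-\exp\{-k!\,d/n^\ell\}.
\end{equation}
For a word $a$ let $\pi_a=\mu\{Y:\t(Y+a)>\t(Y)\}$, and let $\pi(d)$ be the
average of $\pi_a$ over all $n^k$ words. Differentiating the Poisson weights
shows that the derivative of $\E_\mu\t$ with respect to $d$ is
$n^{-\ell}\sum_a\pi_a=n^s\pi(d)$. The following lemma is proved in Section
\ref{secP}.

\begin{lemma}\label{key}
There is $d_0=d_0(k)$ with the following property. Let $D=n^{3/4}$ if
$\ell\ge2$, and let $D$ be any constant if $\ell=1$. If $n$ is large enough,
then
$$\n\pi(d)\ge1-O(d^{-1/3})\qquad\text{for all }d_0\le d\le D.$$
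\end{lemma}

\noindent{\bf Proof of Theorem \ref{th1}\hspace{2em}}We may assume that $\e<1$.
Let $K$ be large, and put
$$f(p)=\E\,\t(H(n,p,k)),\qquad p_1=\frac{K}{2\e^3n^\ell}.$$
Take $p_0\in[p_1,2p_1]$ and define $d$ by \eqref{p0}. Then
$n^\ell p_0/k!\le d\le n^\ell p_0\le K\e^{-3}$, so Lemma \ref{key} applies on
$[d_0,d]$ and
$$f(p_0)=n^s\int_0^d\pi(x)\,dx\ge\big(1-O(d^{-1/3})\big)\frac{dn^s}{\n}
\ge\brac{1-\frac\e3}\binom nk\frac{p_0}{\n}.$$
Every $p'\ge p_1$ equals $rp_0$ for an integer $r$ and some
$p_0\in[p_1,2p_1]$. As in \cite{FLMN}, colour the edges of $H(n,p',k)$ at
random with $r$ colours. Each colour class is distributed as $H(n,p_0,k)$, and
hence
\begin{equation}\label{mean}
f(p')\ge rf(p_0)\ge\brac{1-\frac\e3}\binom nk\frac{p'}{\n}
\qquad\text{for all }p_1\le p'\le1.
\end{equation}

Now put $M=\binom nkp/\n$. Counting edges gives $f(p)\le M$. By the mean value
theorem there is $p'\in[(1-\e/3)p,p]$ with $pf'(p')\le3M/\e$. Let
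$\t'=\t(H(n,p',k))$. Since $\Delta_E\t\in\{0,1\}$, \eqref{russo} gives
$\Var\,\t'\le p'f'(p')\le3M/\e$, while \eqref{mean} gives
$\E\t'\ge(1-2\e/3)M$. By Chebyshev's inequality,
$$\Pr\big(\t'<(1-\e)M\big)\le\frac{27}{\e^3M}=O(n^{1-s})=o(1).$$
As $\t$ is increasing and $p\ge p'$, the theorem follows. \proofend

\medskip
\noindent{\bf Proof of Theorem \ref{th2}\hspace{2em}}Let $m=\binom nkp$. If
$m\le n^{1/2}$, then \whp\ there are too few edges for even one cycle. Suppose
that $m>n^{1/2}$. Call an edge {\em isolated} if no other edge meets it in $s$
or more vertices, and let $Z$ count the edges that are not isolated. An
isolated edge lies in no type $\ell$ Hamilton cycle, so $\t\le Z/\n$.

A given edge is isolated with probability at least
$(1-p)^{2^kn^\ell}\ge2\delta$, and so $\E Z\le(1-2\delta)m$. Every $s$-set lies
in at most one isolated edge, so adding an edge changes $Z$ by at most
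$1+\binom ks$. Thus $\Var Z=O(m)$ by \eqref{russo}, and \whp\
$Z\le(1-\delta)m$. \proofend

\section{Planting a Hamilton cycle}\label{secP}
This section contains the proof of Lemma \ref{key}. Fix $d\in[d_0,D]$, where
$d_0$ is large, and write $\g=d^{-1/3}$ and $\pi=\pi(d)$. We may assume that
\begin{equation}\label{small}
\pi\le1/\n,
\end{equation}
since otherwise there is nothing to prove. Choose a power of two $q=2^J$ with
$$d^{1/6}n^{1/2}\le q<2d^{1/6}n^{1/2},\qquad\text{and let}\qquad
b=\lfloor\n/q\rfloor-k.$$
Then $b\to\infty$, $qb\le\n$ and $b^2\le\g n$.

\medskip
{\bf The search.} Let $h_0=d-d^{2/3}$, and let $\theta$ be the probability that
a Poisson variable of mean $d$ is less than $h_0$. The Chernoff bound gives
$\theta\le\exp\{-d^{1/3}/2\}\le d^{-3}$. To {\em examine} a state is to declare
it open or closed, as follows. A state of degree less than $h_0$ is closed. Any
other state is open with probability $(1-1/d)/(1-\theta)$, using fresh
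randomness. So under $\mu$ a state is closed with probability exactly $1/d$.

We search a configuration $Y$ with distribution $\mu$ by the following rules.
\begin{description}
\item[$S_1$:] Begin by visiting a uniformly random state, at depth 0.
\item[$S_2$:] On visiting a state $S$ at depth $b$, stop: the search has {\em
succeeded}. At a smaller depth, abandon the search if $S$ has been examined
before, and otherwise examine $S$. If it is closed, the visit fails.
\item[$S_3$:] If $S$ is open, remove a uniformly random word from $Y_S$ and
visit its head, at the next depth. If that visit fails, do the same with a
second word. If both visits fail, then the visit to $S$ fails.
\end{description}
Four laws for $Y_S$ arise. Let $\l_*$ be its law under $\mu$, and $\l_0$ its
law given that $S$ is closed. For $j=1,2$, let $\l_j$ be its law given that $S$
is open, after $j$ random words have been removed. In each case the words are
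independent and uniform given the degree $h$, so the density $g_j$ of $\l_j$
with respect to $\l_*$ depends only on $h$. We have $g_0(h)=d$ for $h<h_0$ and
$g_0(h)\le1$ otherwise, while
\begin{equation}\label{gj}
g_j(h)=\frac{d^j\,\one[h+j\ge h_0]}{(1-\theta)(h+1)\cdots(h+j)}\le1+O(\g),
\qquad j=1,2.
\end{equation}

\medskip
{\bf Patterns.} We need to separate the shape of a planted object from the
vertices that it uses. A {\em pattern} consists of a set of {\em positions},
some $s$-tuples of distinct positions called {\em nodes}, and some $k$-tuples
of distinct positions called {\em arcs}. The first $s$ positions of an arc form
a node, its tail, and its last $\ell$ positions are called its {\em new}
positions. Each node is assigned a law. A node with law $\l_j$, $0\le j\le2$,
is the tail of either $0$ or $j$ arcs, and a node with law $\l_*$ is the tail
of at most one. Nodes and arcs are both called {\em items}. In all our patterns
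each position lies in $O(1)$ items.

A {\em labelling} assigns a vertex of $[n]$ to each position. It gives each
node a state and each arc a word. It is {\em proper} if no vertex is used more
than twice and the nodes have distinct states. Given a proper labelling, the
{\em residue} is the random configuration $R$ in which the $R_S$ are
independent, $R_S$ has the law of the node with state $S$ if there is one, and
$R_S$ has law $\l_*$ otherwise. The {\em configuration of the pattern} is
$R+A$, where $A$ consists of the words of the arcs.

The {\em ideal search} follows $S_1$--$S_3$ without a configuration, and builds
a pattern. It begins at an $s$-tuple of positions. Each tuple examined becomes
a node, and is closed independently with probability $1/d$. Instead of removing
a word, it creates an arc by appending $\ell$ new positions to the current
node, and visits the last $s$ positions of this arc. The positions get
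independent uniform labels. Just after an arc is created, the history of the
search is a labelled pattern in the form of a tree, where a node that is the
tail of $j$ arcs is given the law $\l_j$.

In the real search, $Y_S$ is independent of the past when $S$ is first
examined. Also, a removed word is uniform among the words with its tail and is
independent of what is left. This gives the following fact.
\begin{description}
\item[$(*)$] A properly labelled history has the same probability in the real
search as in the ideal one. Given such a history, what is left of $Y$ is
distributed as its residue $R$, and the original $Y$ is $R+A$.
\end{description}

{\bf The construction.} We now plant a cycle, and then take it apart.
\begin{description}
\item[$A_1$:] Place $n$ {\em spine positions} $1,\ldots,n$ in a cycle, and form
the {\em spine arcs} $E_i=(i\ell+1,\ldots,i\ell+k)$, $0\le i<\n$. Divide them
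into $q$ {\em blocks} of $b$ consecutive arcs, each followed by $k$ or $k+1$
{\em gap arcs}. Different blocks have no position in common.

\item[$A_2$:] Independently for each block, take the unlabelled pattern of an
ideal search, conditioned to succeed with at most $(1+\g)b$ arcs. Identify its
path of length $b$ with the block. We call these $q$ patterns the {\em trees}.
Their positions, nodes and arcs off the path are {\em side} positions, nodes
and arcs. Give the tail of each gap arc the law $\l_*$.

\item[$A_3$:] Label the spine positions by a uniformly random bijection to
$[n]$, so that the spine arcs form a type $\ell$ Hamilton cycle $\Gamma$. There
are at most $\g n$ side positions; label them by an independent uniformly
random injection into $[n]$. Let $\cP$ be the event that the labelling is
proper. Then $\Pr(\cP)=1-O(\g)$ (see Lemma \ref{lemproper} below).

\item[$A_4$:] If $\cP$ holds, generate the residue $R$. Let $A$ consist of the
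words of all arcs, and $B$ of the words of the arcs of the trees. Let $X$
consist of the words in $R$ whose entries form an edge of $\Gamma$. Since
$H(R-X)$ has no edge of $\Gamma$, and $H(R+A)$ contains both $H(R-X)$ and
$\Gamma$,
$$\t(R+A)>\t(R-X).$$

\item[$A_5$:] Pass from $R+A$ to $R+B$, then to $R$, and then to $R-X$. One of
these three steps lowers $\t$. Lemmas \ref{lemgap}, \ref{lemall} and
\ref{lemdup} below show that
\begin{align}
\Pr\big(\cP\text{ and }\t(R+A)>\t(R+B)\big)&=O(\g),\label{c1}\\
\Pr\big(\cP\text{ and }\t(R+B)>\t(R)\big)&\le\n\pi+O(\g),\label{c2}\\
\Pr\big(\cP\text{ and }\t(R)>\t(R-X)\big)&=O(\g).\label{c3}
\end{align}
\end{description}
Adding these gives $1-O(\g)\le\n\pi+O(\g)$, which is Lemma \ref{key}.

It remains to prove the lemmas just quoted. Suppose that we condition on the
trees, and on the labels of at most $n/2$ spine positions and of any side
positions. Since $(m)_v\ge(m/e)^v$, the remaining labels satisfy
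\begin{equation}\label{spread}
\Pr(v\text{ given positions receive given labels})\le(6/n)^v
\qquad\text{for every }v.
\end{equation}

\begin{lemma}\label{lemproper}
The event on which each search in $A_2$ is conditioned has probability
$1-O(\g)$. Also $\Pr(\cP)=1-O(\g)$.
\end{lemma}
\proofstart Let $y_r$ be the probability that a visit of the ideal search at
depth $b-r$ fails. Then $y_0=0$ and $y_r\le1/d+y_{r-1}^2$, so $y_b\le2/d$. A
successful search has as many arcs as nodes. At any time, at most $b$ nodes lie
on the current path, and the others form binary trees whose leaves are closed
and whose other nodes have two children. Let $W=\lfloor(1+\g)b\rfloor+1$. If
$W$ nodes are examined, then at least $\g b/2$ of them are therefore closed. By
Markov's inequality this has probability at most $2W/(d\g b)=O(\g)$.

In $A_3$ no vertex is used more than twice, and the nodes on the spine have
distinct states. There are at most $\g n$ side nodes, and distinct nodes have
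distinct sets of positions. So by \eqref{spread}, a side node has the same
state as another given node with probability $O(1/n)$, and with probability
$O(n^{-s})$ if they share no position. It shares a position with only $O(1)$
nodes. Hence $\cP$ fails with probability at most
$\g n\cdot O(n^{-1}+n\cdot n^{-s})=O(\g)$. \proofend

\medskip
The next lemma compares the configuration of a pattern with $\mu$. Suppose that
the labels of some positions are {\em fixed}, and call the other positions {\em
free}. Two items are adjacent if they share a position. For a nonempty
connected set $T$ of items, let $\alpha(T)$ be its number of arcs and $v(T)$
the number of free positions that it covers. Call $T$ {\em rooted} if it covers
a fixed position.

\begin{lemma}\label{lemsecond}
Take a pattern with $w$ items whose free positions have random labels
satisfying \eqref{spread}. For a suitable constant $C$, put
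\begin{equation}\label{Sigma}
\Sigma=\sum_{T\text{ rooted}}\bfrac Cd^{|T|}n^{\ell\alpha(T)-v(T)}
+w\sum_{T\text{ unrooted}}\bfrac Cd^{|T|}n^{\ell\alpha(T)-v(T)},
\end{equation}
where $T$ runs over connected sets. Then for every set $\cE$ of configurations,
\begin{equation}\label{CS}
\Pr(\text{the labelling is proper and }R+A\in\cE)
\le\mu(\cE)+\sqrt{\mu(\cE)(e^\Sigma-1)}.
\end{equation}
If there are no arcs, the laws of the nodes may depend on the labelling.
\end{lemma}
\proofstart For a proper labelling $\omega$, let $L_\omega$ be the density of
$R+A$ with respect to $\mu$. It is a product with one factor for each node. We
first describe these factors.

Suppose that a node has state $S$, and that its arcs have words
$a_1,\ldots,a_j$, where $j\le2$. Let $g$ be the density of the degree of $S$ in
$R+A$ with respect to the Poisson law. Writing $Y_S=\{y_1,\ldots,y_h\}$, the
factor is
$$\phi=g(h)\,\E_\iota\prod_{i=1}^jn^\ell\,\one[y_{\iota(i)}=a_i],$$
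where $\iota:[j]\to[h]$ is a uniformly random injection. If $j=0$, then $g$ is
one of $1,g_0,g_1,g_2$. If $j>0$, then $g(h)=h/d$ for the law $\l_*$, and
$g(h)=\one[h\ge h_0]/(1-\theta)$ for the law $\l_j$. In every case
\begin{equation}\label{varg}
\E_\mu g=1\qquad\text{and}\qquad\E_\mu(g-1)^2=O(1/d).
\end{equation}
Indeed, $\E_\mu g_0^2\le1+\theta d^2$. For $i=1,2$ we have
$|g_i(h)-1|=O((|h-d|+1)/d)$ when $h+i\ge h_0$, and $g_i(h)=0$ with probability
at most $\theta$. The other cases are immediate.

Let $\phi'$, with corresponding $g',\iota',a'_{i'}$, be another such factor at
the same state. Averaging over $y_1,\ldots,y_h$ gives
$$\E_\mu\phi\phi'=\E\Big[g(h)g'(h)\prod_{(i,i'):\,\iota(i)=\iota'(i')}
n^\ell\,\one[a_i=a'_{i'}]\Big].$$
The event that $\iota$ and $\iota'$ have disjoint images contributes at most
$\E_\mu gg'=1+O(1/d)$, by \eqref{varg}. Given $h$, a specified set of
$r\in\{1,2\}$ coincidences has probability at most $1/(h)_r$. Moreover
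$\E_\mu[gg'/(h)_r]=O(d^{-r})$, because either $gg'$ vanishes for $h<h_0$, or
$r=1$ and $g=g'=h/d$. So if $u$ of the words $a_i$ occur among the $a'_{i'}$,
then
\begin{equation}\label{inner}
\E_\mu\phi\phi'\le(1+C/d)(1+Cn^\ell/d)^u.
\end{equation}

Put $L=\E_\omega\big(\one[\omega\text{ proper}]L_\omega\big)$. The left side of
\eqref{CS} is $\E_\mu(L\one_\cE)$, and $\E_\mu L\le1$. By the Cauchy--Schwarz
inequality it suffices to show that $\Var_\mu L\le e^\Sigma-1$. With $\omega'$
an independent copy of $\omega$,
$$\Var_\mu L=\E_{\omega,\omega'}\Big(\one[\omega,\omega'\text{ proper}]
\big(\E_\mu L_\omega L_{\omega'}-1\big)\Big).$$
Fix a proper $\omega'$. Call an item {\em matched} if its state or word under
$\omega$ is that of some item, its {\em partner}, under $\omega'$. By
\eqref{inner} and the independence of the $Y_S$, the quantity
$\E_\mu L_\omega L_{\omega'}$ is at most a product with a factor $1+C/d$ for
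each matched node and $1+Cn^\ell/d$ for each matched arc. On expanding this
product, we see that it is enough to bound
\begin{equation}\label{expand}
\sum_{U\ne\emptyset}\bfrac Cd^{|U|}n^{\ell\alpha(U)}\,
\Pr(\text{all items of }U\text{ are matched}),
\end{equation}
where $U$ runs over all nonempty sets of items and $\alpha(U)$ counts its arcs.

Let $T$ be a component of $U$, and choose partners for its items one at a time,
each item after the first being adjacent to an earlier one. Under $\omega'$
each vertex appears in $O(1)$ items. So there are $O(1)$ choices for every item
after the first. For the first there are at most $w$ choices, and only $O(1)$
if $T$ is rooted and we begin with an item that contains a fixed position. The
partners determine the labels of all positions covered by $U$. By
\eqref{spread} and $v(T)\le k|T|$, the term for $U$ in \eqref{expand} is
therefore at most the product of the terms for its components in
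\eqref{Sigma}, after increasing $C$. Thus \eqref{expand} is at most
$\sum_{r\ge1}\Sigma^r/r!=e^\Sigma-1$. \proofend

\begin{remark}\label{rem}
{\rm A given item lies in at most $C^t$ connected sets of size $t$. So the sum
of $(C/d)^{|T|}$ over the connected sets containing it is $O(1/d)$.

In each application below, an unrooted set $T$ satisfies
$v(T)\ge\ell\alpha(T)+s$. This is clear if $T$ has no arcs. Otherwise $T$ will
lie in one of the trees, or in the tree obtained by cutting the whole pattern
at a spine arc whose positions are fixed. The arcs of $T$ have $\ell\alpha(T)$
distinct new positions. Among the nodes of $T$ and the tails of its arcs, take
one of least depth. Its $s$ positions are not new for any arc of $T$, and the
inequality follows. Hence the second term of \eqref{Sigma} will always be
$O(w^2/(dn^s))$.}
\end{remark}

\begin{lemma}\label{lemgap}
The estimate \eqref{c1} holds.
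\end{lemma}
\proofstart Delete the gap arcs one at a time in a fixed order, and consider
one deletion. Renumber the spine so that the arc deleted is $E_0$. Condition on
the trees and on the word $a$ of $E_0$. We apply Lemma \ref{lemsecond} to the
pattern left after this deletion, with the positions of $E_0$ fixed and with
$\cE=\{Y:\t(Y+a)>\t(Y)\}$.

Let $T$ be rooted. Suppose first that some $k$ consecutive arcs among
$E_1,\ldots,E_{\n-1}$ are all missing from $T$. To each spine arc of $T$ before
them assign its last $\ell$ positions, and to each one after them its first
$\ell$ positions. To each side arc assign its new positions. These sets are
disjoint and consist of free positions, so $v(T)\ge\ell\alpha(T)$. If there are
no such $k$ arcs, then $|T|=\Omega(n)$. Counting new positions still gives
$v(T)\ge\ell\alpha(T)-k$, and so
$n^{\ell\alpha(T)-v(T)}\le n^k\le2^{|T|}$.

Only $O(1)$ items contain a fixed position, and $w=O(n)$. By Remark \ref{rem}
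and $s\ge2$ we get $\Sigma=O(1/d)$. The word $a$ is uniform among those with
distinct entries, so $\E\mu(\cE)=\E\pi_a\le2\pi$. By \eqref{CS}, Jensen's
inequality and \eqref{small}, the probability that $\cP$ holds and this
deletion lowers $\t$ is
$$O\big(\pi+\sqrt{\pi/d}\big)=O\big((dn)^{-1/2}\big).$$
There are $O(q)=O(d^{1/6}n^{1/2})$ gap arcs, so the total is $O(\g)$.
\proofend

\medskip
We turn to \eqref{c2}. For $0\le j\le J$, consider the pattern formed by the
first $2^j$ trees alone, labelled as in $A_3$. Let $\beta_j$ be the probability
that its labelling is proper and that adding its words to its residue increases
$\t$. The tails of the gap arcs have law $\l_*$, so the left side of \eqref{c2}
is at most $\beta_J$.

We begin with one tree. This is where the side arcs are needed: with them, a
tree can be viewed as the record of a search in an ordinary random
configuration, and the part not yet explored introduces no bias.

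\begin{lemma}\label{lemone}
$q\beta_0\le\n\pi+O(\g)$.
\end{lemma}
\proofstart A tree has $O(b)$ positions. The density of its labelling with
respect to independent uniform labels is therefore at most
$1+O(b^2/n)=1+O(\g)$. By Lemma \ref{lemproper}, the conditioning in $A_2$ costs
another factor $1+O(\g)$. It follows from $(*)$ that
\begin{equation}\label{sumrho}
\beta_0\le(1+O(\g))\sum_{i\le(1+\g)b}\rho_i,
\end{equation}
where $\rho_i$ is the probability that the real search removes an $i$th word,
its history up to this point is properly labelled, and this removal lowers
$\t$. Note that $\rho_i$ involves no condition on the rest of the search.

We use $(*)$ again to bound $\rho_i$. Condition on the unlabelled history of
the ideal search up to its $i$th arc, and on the word $a$ of this arc, which is
uniform in $[n]^k$. The removal lowers $\t$ exactly when the residue lies in
$\cE=\{Y:\t(Y+a)>\t(Y)\}$. The tail $t$ of the arc has law $\l_1$ or $\l_2$. By
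\eqref{gj} we may replace this law by $\l_*$, at the cost of a factor
$1+O(\g)$.

Now apply Lemma \ref{lemsecond} to the pattern consisting of the nodes other
than $t$, with no arcs and with the positions of the $i$th arc fixed. Each of
these nodes has a position outside $t$, and none contains a new position of the
$i$th arc. So $v(T)\ge1$ for all $T$, and by Remark \ref{rem},
$$\Sigma=O\brac{\frac1{dn}+\frac{b^2}{dn^s}}=O\bfrac1{dn}.$$
Averaging \eqref{CS} over $a$ and using \eqref{small}, we get
$$\rho_i\le(1+O(\g))\brac{\pi+O\big(\sqrt{\pi/(dn)}\big)}
\le\frac{\n\pi+O(\g)}{\n}.$$
The lemma follows from \eqref{sumrho} and $qb\le\n$. \proofend

\medskip
When $s=2$, comparing each tree with all the others at once would give too
large an error. We double the number of trees in stages instead.

\begin{lemma}\label{lemall}
$\beta_J\le\n\pi+O(\g)$, and so \eqref{c2} holds.
\end{lemma}
\proofstart Let $j<J$. Split the first $2^{j+1}$ trees into two halves, each
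distributed as the first $2^j$. Delete the arcs of one half, and then those of
the other. Consider either of these two steps. Let $F$ be the half whose arcs
are being deleted, and let $F'$ be the other half, whose arcs are either all
present or all absent.

Condition on the trees, on the labels of $F$, and on the residues $R_S$ at the
states $S$ of the nodes of $F$. Let $\cE$ be the set of configurations $Y$ with
the following property: after $Y_S$ is replaced by $R_S$ at each of these
states, adding the words of $F$ increases $\t$. If $F$ is not properly
labelled, take $\cE=\emptyset$. Then $\E\mu(\cE)=\beta_j$.

Membership of $\cE$ does not depend on $Y_S$ at the states of $F$. When the
joint labelling is proper, the configuration at all other states is distributed
as the configuration of the pattern $F'$. So the conditional probability that
the joint labelling is proper and the step lowers $\t$ is at most the left side
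of \eqref{CS} for $F'$. The labels of $F'$ satisfy \eqref{spread}, none of its
positions is fixed, and it has $O(2^jn/q)$ items. By Remark \ref{rem} and
$s\ge2$ we have $\Sigma=O(4^j/(dq^2))$. Jensen's inequality now gives
$$\beta_{j+1}\le2\brac{\beta_j+C\,\frac{2^j}{q}\sqrt{\frac{\beta_j}{d}}}.$$
In terms of $x_j=q\beta_j/2^j$ this reads
$x_{j+1}\le x_j+C\sqrt{x_j2^j/(qd)}$, and so
$$\sqrt{x_{j+1}}\le\sqrt{x_j}+C\sqrt{2^j/(qd)}.$$
Summing over $j<J$ gives $\sqrt{x_J}\le\sqrt{x_0}+O(d^{-1/2})$. Since
$x_J=\beta_J$ and $x_0=q\beta_0$, the result follows from Lemma \ref{lemone}
and \eqref{small}. \proofend

\begin{lemma}\label{lemdup}
The estimate \eqref{c3} holds.
\end{lemma}
\proofstart The edges of $\Gamma$ correspond to $k!\,\n$ words, and each of our
four laws has mean degree $O(d)$. So, given any proper labelling,
$\E|X|=O(dn^{1-\ell})$.

{\bf Case 1:} $\ell\ge2$.\\
Here $d\le n^{3/4}$, and so $X$ is nonempty with probability $O(d/n)=O(\g)$.

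{\bf Case 2:} $\ell=1$.\\
Here $d\le D$ is bounded, and we show that the probability in \eqref{c3} is
$o(1)$, uniformly in $d$. Since $\E|X|=O(D)$, it suffices to do this on the
event $|X|=x$, for each fixed $x\ge1$. Constants may now depend on $D$ and $x$.

Call any rearrangement of a spine arc an {\em ordering}. There are $k!\,n$
orderings. If $|X|=x$, then $X$ is the multiset $Q=a_1+\cdots+a_x$ of words of
some sequence of $x$ orderings. Fix such a sequence, and let
$\cE=\{Y:\t(Y+Q)>\t(Y)\}$. Given a proper labelling, let $R^-$ be the residue
obtained by using the law $\l_*$ at the tails of $a_1,\ldots,a_x$. The Poisson
weights satisfy $\mu(\{Y+Q\})\le(d/n)^x\mu(\{Y\})$ for all $Y$, and
$g_0,g_1,g_2\le d$. Hence, given the labelling,
\begin{equation}\label{palm}
\Pr(Q\subseteq R\text{ and }R-Q\in\cE)\le(d^2/n)^x\,\Pr(R^-\in\cE).
\end{equation}
There are $O(n^{x-1})$ sequences in which two orderings share a position, and
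by \eqref{palm} they contribute $O(1/n)$ in total.

For any other sequence, condition on the trees and fix the labels of its $xk$
positions. Lemma \ref{lemsecond}, with no arcs and $\Sigma=O(1)$, gives
$\Pr(\cP\text{ and }R^-\in\cE)=O(\mu(\cE)^{1/2})$. The sequence
$a_1,\ldots,a_x$ is within total variation distance $o(1)$ of a sequence of
independent uniform words. Also, $\mu$ is the law of a Poisson number of
independent uniform words, with mean $dn^s\to\infty$, so adding at most $x$
more such words changes it by $o(1)$ in total variation. Adding the $a_i$ one
at a time, we obtain $\E\mu(\cE)\le x\pi+o(1)=o(1)$. By \eqref{palm}, each of
these $O(n^x)$ sequences contributes $o(n^{-x})$. \proofend

\medskip
This finishes the proof of Lemma \ref{key}, and with it that of Theorem
\ref{th1}.

\section{Concluding remarks}
For $\ell\le k-2$ we have determined when almost all edges of $H(n,p,k)$ can be
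packed into type $\ell$ Hamilton cycles. We have not determined how many edges
are left over. When $p=c/n^\ell$ and $c$ is a large constant, Theorems
\ref{th1} and \ref{th2} place the uncovered proportion in an optimal packing
between $e^{-O(c)}$ and $O(c^{-1/3})$. It would be interesting to know whether
it is exponentially small.

Our argument needs $c$ to be large. Is there already a packing of a positive
proportion of the edges when $p$ exceeds the sharp threshold of \cite{NS} by a
factor $1+\e$?

The assumption $k-\ell\ge2$ is what keeps the term $w^2/(dn^s)$ of Remark
\ref{rem} small when $w$ is of order $n$. The proof therefore does not cover
loose cycles or perfect matchings, for which we refer to \cite{FLMN} and
\cite{FV}. Finally, the proof is not constructive, and we do not know an
efficient algorithm that finds such a packing when $n^\ell p$ grows slowly.

\begin{thebibliography}{99}
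\bibitem{AKS} M. Ajtai, J. Koml\'os and E. Szemer\'edi, {\em The longest path
in a random graph}, Combinatorica 1 (1981), 1--12.
\bibitem{BF} D. Bal and A. Frieze, {\em Packing tight Hamilton cycles in
uniform hypergraphs}, SIAM Journal on Discrete Mathematics 26 (2012), 435--451.
\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart, {\bf Concentration
inequalities}, Oxford University Press, Oxford, 2013.
\bibitem{DF} A. Dudek and A. Frieze, {\em Tight Hamilton cycles in random
uniform hypergraphs}, Random Structures and Algorithms 42 (2013), 374--385.
\bibitem{FLMN} A. Ferber, K. Luh, D. Montealegre and O. Nguyen, {\em Packing
loose Hamilton cycles}, Combinatorics, Probability and Computing 26 (2017),
839--849.
\bibitem{FV} A. Ferber and V. Vu, {\em Packing perfect matchings in random
hypergraphs}, Random Structures and Algorithms 52 (2018), 367--378.
\bibitem{FK1} A. Frieze and M. Krivelevich, {\em On packing Hamilton cycles in
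$\e$-regular graphs}, Journal of Combinatorial Theory Ser. B 94 (2005),
159--172.
\bibitem{FK} A. Frieze and M. Krivelevich, {\em Packing Hamilton cycles in
random and pseudo-random hypergraphs}, Random Structures and Algorithms 41
(2012), 1--22; arXiv:1003.1958.
\bibitem{FKL} A. Frieze, M. Krivelevich and P.-S. Loh, {\em Packing tight
Hamilton cycles in 3-uniform hypergraphs}, Random Structures and Algorithms 40
(2012), 269--300.
\bibitem{JKS} F. Joos, M. K\"uhn and B. Sch\"ulke, {\em Decomposing hypergraphs
into cycle factors}, arXiv:2104.06333.
\bibitem{KKO} F. Knox, D. K\"uhn and D. Osthus, {\em Edge-disjoint Hamilton
cycles in random graphs}, Random Structures and Algorithms 46 (2015), 397--445.
\bibitem{KS} M. Krivelevich and W. Samotij, {\em Optimal packings of Hamilton
cycles in sparse random graphs}, SIAM Journal on Discrete Mathematics 26
(2012), 964--982.
\bibitem{KO} D. K\"uhn and D. Osthus, {\em Hamilton decompositions of regular
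expanders: applications}, Journal of Combinatorial Theory Ser. B 104 (2014),
1--27.
\bibitem{LPS} R. Lang, S. Piga and N. Sanhueza-Matamala, {\em Hypergraph
Hamilton decompositions}, arXiv:2612.39394.
\bibitem{LPP} R. Lyons, R. Pemantle and Y. Peres, {\em Conceptual proofs of
$L\log L$ criteria for mean behavior of branching processes}, Annals of
Probability 23 (1995), 1125--1138.
\bibitem{NS} B. Narayanan and M. Schacht, {\em Sharp thresholds for nonlinear
Hamiltonian cycles in hypergraphs}, Random Structures and Algorithms 57 (2020),
244--255.
\end{thebibliography}
\end{document}
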